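# A short proof of termination for the categorical reduction system of linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa turned the free classical linear category into a system of 23 rewriting rules modulo a congruence, and proved that every morphism reduces to a normal form. We give a short proof by assigning to each morphism a natural number, its cost, which the congruence preserves and the rules decrease. The argument applies to every reduction strategy. We also show that Hasegawa's strong normalization conjecture fails as stated because of the units, and holds after a small correction.

## 1. Introduction

**Previous work.** The calculus and its weak termination theorem are due to Hasegawa [1]. The sequel [2] proves confluence up to the treatment of units and takes termination from [1]. I know of no other proof of termination.

The proof in [1, §6] consists of 24 lemmas and propositions, in two layers. The first layer is a reducibility argument in the style of Girard, carried out on morphisms modulo the congruence with the help of graphs. It does not suffice for the six exponential generators. For these, the second layer introduces a restricted class of morphisms, a measure made of iterated exponentials, and a three-part decomposition of morphisms that must be tracked through reductions.

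**What is new.** We replace both layers by one interpretation of terms as (min, +) matrices, and three lemmas: the cost is finite, the equations preserve it, and the rules decrease it. Each equation and rule is checked on its own, using only linear inequalities. We never analyse how redexes are created or how a reduction sequence proceeds. No normalization, cut-elimination or coherence theorem is assumed. The conclusion is also stronger than in [1], since it bounds the number of essential steps under every strategy.

**Sources of ideas.**

- Termination by monotone interpretation goes back, for typed calculi, to Gandy [3]. Our demands and prices resemble Guiraud's currents and heats [4].
- Measuring reduction in the multiset model is due to de Carvalho [5]. It was adapted to strong normalization in [6, 7], by making erased subterms count.
- Weighted relational models appear in [8], and relational models over preorders in [9].
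- Lemma 1 uses the non-uniform totality spaces of Ehrhard and Jafarrahmani [10].

The additional idea here is *padding*. Each of $\delta,\varepsilon,d,e$ asks for more copies of its input than it uses. This makes the naturality rules strictly decreasing while the equations remain valid.

## 2. The calculus and the theorem

As in the theorem of [1], we work with the classical calculus. We write $\wp$ for par and $\varphi$ for Hasegawa's $\tilde\varphi$. Composition $f;g$ is in diagrammatic order. Objects are
$$A::=X\mid\mathbf 1\mid\bot\mid A\otimes A\mid A\wp A\mid A^*\mid{!A}.$$
*Terms* are built by $;$, $\otimes$, $\wp$ and $!$ from identities and the following *generators*:

- the structural isomorphisms $\alpha,\lambda,\rho,\sigma$ of $(\otimes,\mathbf 1)$ and of $(\wp,\bot)$, with their inverses;
- $\partial_{A,B,C}:A\otimes(B\wp C)\to(A\otimes B)\wp C$;
- $\tau_A:\mathbf 1\to A\wp A^*$ and $\gamma_A:A^*\otimes A\to\bot$;
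- $\varphi_{A,B}:{!A}\otimes{!B}\to{!(A\otimes B)}$ and $\varphi_0:\mathbf 1\to{!\mathbf 1}$;
- $\delta_A:{!A}\to{!!A}$, $\ \varepsilon_A:{!A}\to A$, $\ d_A:{!A}\to{!A}\otimes{!A}$ and $e_A:{!A}\to\mathbf 1$.

A term is *structural*, written $\sim$, if all its generators are structural isomorphisms. It is a *wiring* if all its generators are structural isomorphisms or instances of $\partial$. The wiring $\partial'_{A,B,C}:(A\wp B)\otimes C\to A\wp(B\otimes C)$ is $\partial_{C,B,A}$ composed with symmetries.

The congruence $\equiv$ is generated by three groups of equations.

**(E1)** The category laws, and functoriality of $\otimes$, $\wp$ and $!$.

**(E2)** The inverse, naturality and coherence laws of the two symmetric monoidal structures; naturality of $\partial$; naturality, associativity and symmetry of $\varphi$; coassociativity and cocommutativity of $d$.

**(E3)** The six coherence laws of $\partial$. Two of them identify $\partial_{\mathbf 1,B,C}$ and $\partial_{A,B,\bot}$ with the evident structural terms. With associators suppressed, the other four are
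$$\partial_{A,B,C\wp D}=\partial;(\partial\wp\mathrm{id}),\qquad \partial_{A\otimes B,C,D}=(\mathrm{id}\otimes\partial);\partial,$$
$$\partial';(\mathrm{id}\wp\partial)=\partial;(\partial'\wp\mathrm{id}),\qquad(\partial\otimes\mathrm{id});\partial'=(\mathrm{id}\otimes\partial');\partial.$$

The rules, numbered as in [1], are:

$$\begin{array}{rlrl}
(1)&\delta;\delta\Rightarrow\delta;{!\delta}&(13)&\varphi_0;\delta\Rightarrow\varphi_0;{!\varphi_0}\\
(2)&\delta;\varepsilon\Rightarrow\mathrm{id}&(14)&\varphi_0;\varepsilon\Rightarrow\mathrm{id}\\
(3)&\delta;{!\varepsilon}\Rightarrow\mathrm{id}&(15)&\varphi_0;d\Rightarrow{\sim};(\varphi_0\otimes\varphi_0)\\
(4)&\delta;d\Rightarrow d;(\delta\otimes\delta)&(16)&\varphi_0;e\Rightarrow\mathrm{id}\\
(5)&\delta;{!d}\Rightarrow d;(\delta\otimes\delta);\varphi&(17)&(\varphi_0\otimes\mathrm{id});\varphi\Rightarrow{\sim}\\
(6)&\delta;e\Rightarrow e&(18)&{!f};\delta\Rightarrow\delta;{!!f}\\
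(7)&\delta;{!e}\Rightarrow e;\varphi_0&(19)&{!f};\varepsilon\Rightarrow\varepsilon;f\\
(8)&d;(e\otimes\mathrm{id})\Rightarrow{\sim}&(20)&{!f};d\Rightarrow d;({!f}\otimes{!f})\\
(9)&\varphi;\delta\Rightarrow(\delta\otimes\delta);\varphi;{!\varphi}&(21)&{!f};e\Rightarrow e\\
(10)&\varphi;\varepsilon\Rightarrow\varepsilon\otimes\varepsilon&(22)&(\tau\otimes\mathrm{id});\partial';(\mathrm{id}\wp\gamma)\Rightarrow{\sim}\\
(11)&\varphi;d\Rightarrow(d\otimes d);{\sim};(\varphi\otimes\varphi)&(23)&(\mathrm{id}\otimes\tau);\partial;(\gamma\wp\mathrm{id})\Rightarrow{\sim}\\
(12)&\varphi;e\Rightarrow(e\otimes e);{\sim}&&
\end{array}$$

A *step* applies a rule to a subterm. In a *reduction sequence*, a term may at any time be replaced by a congruent one.

A step by one of (18)–(21) *moves* the term $f$. It is a *wiring step* if $f$ is a wiring, and it is *reversible*, as in [1], if $f$ is structural. Every step that is not a wiring step is *essential*.

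In [1], a *normal form* is a morphism congruent to a term without redexes, and a morphism *terminates* if it reduces to a normal form.

**Theorem 1.** Let $f$ be any term.

(a) There is a natural number $\|f\|_0$ such that every reduction sequence from $f$ contains at most $\|f\|_0$ essential steps.

(b) The term $f$ reduces to a term $g$ without redexes. Moreover, every reduction sequence from $g$ consists of wiring steps, and it consists of reversible steps if it does not use (E3).

The first sentence of (b) is Hasegawa's theorem. The second ensures that redexes have not merely been hidden, for instance by inserting $\lambda^{-1};\lambda$. Section 6 shows that the proviso about (E3) cannot be removed.

## 3. The cost of a term

### Objects

We give each object $A$ a preordered set $|A|$ with a least element $o$.

- $|X|=|\mathbf 1|=|\bot|=\{o\}$.
- $|A\otimes B|=|A\wp B|=|A|\times|B|$, ordered componentwise.
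- $|A^*|$ consists of a copy $\{\bar a:a\in|A|\}$ with the reversed order, together with a new least element.
- $|{!A}|$ is the set of finite multisets over $|A|$ **of size at least 2**. We put $[a_1,\dots,a_n]\le m$ if $m$ can be listed as $[b_1,\dots,b_{n'}]$ with $n'\ge n$ and $a_i\le b_i$ for $i\le n$. The least element is $[o,o]$.

We write $\#m$ for the size of a multiset, $\uplus$ for multiset union, and $\Sigma M$ for the union of a multiset of multisets. For a multiset of pairs, $\pi m=(\pi_1m,\pi_2m)$ is its pair of projections. For $q\in\mathbb N$, the *padded* multiset $m+q$ is $m$ with $q$ further copies of the least element.

### Matrices

A *matrix* from $A$ to $B$ is a function $F:|A|\times|B|\to\mathbb N\cup\{\infty\}$ that is weakly decreasing in its first argument and weakly increasing in its second. Think of $F(a,b)$ as the price of producing the output $b$ from the input $a$.

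The identity matrix $I$ has $I(a,b)=0$ if $b\le a$, and $\infty$ otherwise. We define
$$\begin{aligned}
(F;G)(a,c)&=\min_b\ \big(F(a,b)+G(b,c)\big),\\
(F\otimes G)((a,a'),(b,b'))&=F(a,b)+G(a',b'),\qquad F\wp G=F\otimes G,\\
({!F})(m,[b_1,\dots,b_n])&=\min\Big\{\sum_iF(a_i,b_i)\ :\ [a_1,\dots,a_n]\le m\Big\},
\end{aligned}$$
with $\min\emptyset=\infty$. These are again matrices. For $!F$, note that lowering some $b_i$, or deleting some pairs $(a_i,b_i)$, cannot increase the sum.

A monotone *demand* $h:|B|\to|A|$ and a monotone *price* $p:|B|\to\mathbb N$ determine a matrix
$$\langle h,p\rangle(a,b)=\begin{cases}p(b)&\text{if }h(b)\le a,\\ \infty&\text{otherwise.}\end{cases}$$

For every matrix $H$, monotonicity in the second argument gives
$$(H;\langle h,p\rangle)(x,b)=H(x,h(b))+p(b),\tag{A}$$
$$(H;{!G})(x,[c_1,\dots,c_n])=\min_{b_1,\dots,b_n}\Big(H(x,[b_1,\dots,b_n])+\sum_iG(b_i,c_i)\Big).\tag{B}$$

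Matrices of the form $\langle h,p\rangle$ are closed under all four operations. In a composite, demands are passed from right to left and prices add, by (A). Under $\otimes$, $\wp$ and $!$, demands are taken componentwise and prices add.

### Terms

We define the matrix $[\![f]\!]$ of a term from the operations above and the following matrices for the generators.

| generator | output | demand | price |
|---|---|---|---|
| $\delta$ | $M$ | $\Sigma M+3\,\#M$ | $\#M$ |
| $\varepsilon$ | $a$ | $[a]+1$ | $1$ |
| $d$ | $(m,m')$ | $(m\uplus m')+6$ | $5$ |
| $e$ | $o$ | $[\,]+2$ | $1$ |
| $\varphi$ | $m$ | $\pi m$ | $\#m$ |
| $\varphi_0$ | $m$ | $o$ | $\#m$ |

For the duality generators, put
$$[\![\tau]\!](o,(a,x))=1\quad\text{if } a\le c \text{ and } x\le\bar c\text{ for some }c\in|A|,$$
$$[\![\gamma]\!]((x,a),o)=1\quad\text{if } c\le a\text{ and }\bar c\le x\text{ for some }c\in|A|,$$
and let all other entries be $\infty$.

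The demand of a structural isomorphism or of $\partial$ is the evident rearrangement of tuples. Its price is a constant, given by one of three *tariffs*:

- in tariff 0, all these generators are free;
- in tariff 1, $\partial$ has price 1 and the structural isomorphisms are free;
- in tariff 2, they all have price 1.

Tariff 0 does the main work. The other two serve only to remove the last wiring redexes.

The **cost** $\|f\|_t$ is the least entry of $[\![f]\!]$ in tariff $t$. Since multisets are nonempty, induction on $f$ gives:

**(P)** If $f$ contains a generator that is not free in tariff $t$, then $\|f\|_t\ge1$.

## 4. Three lemmas

**Lemma 1.** Every term has finite cost in every tariff.

*Proof.* We define *large* and *co-large* subsets of each $|A|$. Both families will be closed under supersets, contain $|A|$ and omit $\emptyset$. Each determines the other by the rule that a set is large exactly when its complement is not co-large. It follows that a set is large exactly when it meets every co-large set, and vice versa.

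- In $X$, $\mathbf 1$ and $\bot$, the only large set, and the only co-large set, is $\{o\}$.
- In $A\otimes B$, a set is large if it contains a product of two large sets.
- In $A\wp B$, a set is co-large if it contains a product of two co-large sets.
- In $A^*$, a set $z$ is large if $\{a:\bar a\in z\}$ is co-large. Hence $z$ is co-large exactly when $\{a:\bar a\in z\}$ is large.
- In $!A$, a set is large if it contains $!x$ for some large $x$. Here $!x$ is the set of members of $|{!A}|$ all of whose entries lie in $x$.

For $f:A\to B$, let $R_f=\{(a,b):[\![f]\!](a,b)<\infty\}$. Call $f$ *total* if $R_f$ meets $x\times y$ whenever $x$ is large and $y$ is co-large. Equivalently, the image under $R_f$ of every large set is large. Equivalently again, the preimage of every co-large set is co-large. A total term has finite cost, so it suffices to prove by induction that every term is total.

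*Operations.* Identities are total. Composition and $\otimes$ preserve totality by the image criterion, and $\wp$ does so by the preimage criterion. If $y$ is the image of $x$ under $R_f$, then the image of $!x$ under $R_{!f}$ contains $!y$. So $!$ preserves totality too.

*Structural isomorphisms.* Those of $\otimes$ carry products of large sets to products of large sets. For those of $\wp$, use preimages and co-large sets.

*Exponential generators.* Let $x$ and $y$ be large. The images of $!x$ under $\delta,\varepsilon,d,e$ contain $!!x$, $x$, ${!x}\times{!x}$ and $\{o\}$ respectively. Indeed, replacing each padding element of a demand by an element of $x$ gives a member of $!x$ above that demand. The image of ${!x}\times{!y}$ under $\varphi$ contains $!(x\times y)$. The image of $\{o\}$ under $\varphi_0$ is all of $|{!\mathbf 1}|$.

*Duality.* A co-large set of $A\wp A^*$ contains $y\times\bar x$ with $y$ co-large and $x$ large in $A$. A large set of $A^*\otimes A$ contains $\bar y\times x$ for such $x$ and $y$. Choose $c\in x\cap y$. Then $(c,\bar c)$ is the required point for $\tau$, and $(\bar c,c)$ is the required point for $\gamma$.

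*Distribution.* Let $x$ and $z$ be large in $A$ and $B\wp C$. Let $z'$ and $y$ be co-large in $A\otimes B$ and $C$. Put
$$v=\{b:(b,c)\in z\text{ for some }c\in y\}.$$
For each co-large $y'\subseteq|B|$, the set $z$ meets $y'\times y$, so $v$ meets $y'$. Hence $v$ is large, and $x\times v$ meets $z'$. This gives $a,b,c$ with $(a,(b,c))\in x\times z$ and $((a,b),c)\in z'\times y$. So $\partial$ is total. ∎

**Lemma 2.** The interpretation satisfies (E1) in every tariff, (E2) in tariffs 0 and 1, and (E3) in tariff 0.

*Proof.* Composition of matrices is associative, and $I$ is its unit by monotonicity. The operations $\otimes$ and $\wp$ preserve $I$, and they preserve composition because minima over independent variables add. The equation ${!I}=I$ is the definition of the order on multisets. By (B), both ${!F};{!G}$ and $!(F;G)$ take at $(m,[c_1,\dots,c_n])$ the value
$$\min\sum_i\big(F(a_i,b_i)+G(b_i,c_i)\big),$$
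where the minimum is over all $a_i,b_i$ with $[a_1,\dots,a_n]\le m$. This proves (E1).

In the stated tariffs, the two sides of an inverse law, of a monoidal coherence law, or of a law in (E3) perform the same rearrangement of tuples at price 0. Naturality of the structural isomorphisms and of $\partial$ says that a sum of matrix entries is unchanged by reordering, rebracketing or adding 0.

For naturality of $\varphi$, evaluate $({!F}\otimes{!G});[\![\varphi]\!]$ and $[\![\varphi]\!];{!(F\otimes G)}$ at input $(m,m')$ and output $[(b_i,b'_i)]_{i\le n}$. By (A) and (B), both give
$$n+({!F})(m,[b_i]_{i\le n})+({!G})(m',[b'_i]_{i\le n}).$$

Both sides of the associativity law for $\varphi$ demand the three projections of the output $m$, at price $2\,\#m$. Both sides of its symmetry law demand the two projections, at price $\#m$. Both sides of coassociativity demand $(m\uplus m'\uplus m'')+12$ at price 10. Cocommutativity holds because $\uplus$ is commutative. ∎

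**Lemma 3.** Let $g'$ arise from $g$ by applying a rule to a subterm.

(i) For rules (1)–(17), (22) and (23), we have $\|g\|_0\ge\|g'\|_0+1$.

(ii) For rules (18)–(21) moving $f$, we have $\|g\|_t\ge\|g'\|_t+\|f\|_t$ in every tariff $t$.

*Proof.* Each operation on matrices preserves an entrywise inequality $F\ge F'+\kappa$, with $\kappa\in\mathbb N$, in any one argument. For $!$ this holds because multisets are nonempty. So it suffices to prove the inequalities entrywise for the two sides of each rule.

*Rules (1)–(17).* Both sides have the form $\langle h,p\rangle$. We check that at every output $z$ the left side has at least as large a demand and a strictly larger price.

Let $s$ be the multiset of all entries of $z$ that come from $|A|$ in (1)–(8), from $|A\otimes B|$ in (9)–(12), and from $|\mathbf 1|$ in (13)–(16). Here the source of the rule is $!A$, ${!A}\otimes{!B}$ and $\mathbf 1$ respectively. Put $k=\#s$. When $z$ is a multiset, put $n=\#z$, so that $n\ge2$. In (1), put $j=\#\Sigma z$. In (4), where $z=(M,M')$, put $n=\#M+\#M'$.

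In computing the table, recall that $|{!!A}|$ is padded with copies of $[o,o]$, so that $\Sigma(M+q)=\Sigma M+2q$.

| rule | left demand | right demand | left price | right price |
|---|---|---|---|---|
| (1) | $s+3j+15n$ | $s+3j+3n$ | $j+4n$ | $j+n$ |
| (2) | $s+8$ | $s$ | $3$ | $0$ |
| (3) | $s+4n$ | $s$ | $2n$ | $0$ |
| (4) | $s+3n+30$ | $s+3n+6$ | $n+11$ | $n+5$ |
| (5) | $s+9n$ | $s+6n+6$ | $6n$ | $3n+5$ |
| (6) | $[\,]+10$ | $[\,]+2$ | $3$ | $1$ |
| (7) | $[\,]+5n$ | $[\,]+2$ | $2n$ | $n+1$ |
| (8) | $s+8$ | $s$ | $6$ | $0$ |
| (9) | $\pi(s+3n)$ | same | $k+4n$ | $k+3n$ |
| (10) | $\pi(s+1)$ | same | $3$ | $2$ |
| (11) | $\pi(s+6)$ | same | $k+11$ | $k+10$ |
| (12) | $\pi([\,]+2)$ | same | $3$ | $2$ |
| (13) | $o$ | same | $k+4n$ | $k+n$ |
| (14), (16) | $o$ | same | $3$ | $0$ |
| (15) | $o$ | same | $k+11$ | $k$ |
| (17) | $(o,\pi_2z)$ | same | $2n$ | $0$ |

Every row satisfies both requirements because $n\ge2$.

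For example, in (5) the output is $z=[(m_i,m_i')]_{i\le n}$. On the left, $!d$ demands $[(m_i\uplus m_i')+6]_{i\le n}$ at price $5n$, and then $\delta$ demands $s+6n+3n$ at price $n$. On the right, $\varphi$ has price $n$, each of the two $\delta$'s pads by $3n$ at price $n$, and $d$ pads by 6 at price 5.

*Rules (18)–(21).* Write these as ${!f};u_B\Rightarrow u_A;Uf$, where $f:A\to B$ and $Uf$ is $!!f$, $f$, ${!f}\otimes{!f}$ or $\mathrm{id}_{\mathbf 1}$.

An output $z$ of $u_B$ is an arrangement of entries $b_1,\dots,b_k\in|B|$, with $k=0$ when $u=e$. At $z$, the generator $u_B$ demands $[b_1,\dots,b_k]+q$ at some price $p$. The numbers $q$ and $p$ depend only on the shape of the arrangement, and $q\ge1$.

By (A), a finite entry of the left side at $(m,z)$ equals
$$p+\sum_{i\le k}[\![f]\!](a_i,b_i)+\sum_{k<i\le k+q}[\![f]\!](a_i,o)$$
for some $[a_1,\dots,a_{k+q}]\le m$. Let $z'$ be $z$ with each $b_i$ replaced by $a_i$. At $z'$, the generator $u_A$ demands $[a_1,\dots,a_k]+q\le m$ at price $p$. Also $[\![Uf]\!](z',z)\le\sum_{i\le k}[\![f]\!](a_i,b_i)$. So the right side saves at least the last sum in the display, and that sum is at least $\|f\|_t$.

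*Rules (22) and (23).* Suppress the unit coordinates. Both right sides are then $I$, and every entry of a left side is at least 2. So it suffices to show that a left entry is finite only where $I$ is 0.

In (22), the entry at $(a,b)$ is $\min_x\big([\![\tau]\!](b,x)+[\![\gamma]\!](x,a)\big)$. If it is finite, there are $c_1,c_2$ with $b\le c_1$, $\ \bar c_2\le x\le\bar c_1$ and $c_2\le a$. Hence $b\le c_1\le c_2\le a$.

In (23), the entry at $(x,y)$ is $\min_a\big([\![\tau]\!](a,y)+[\![\gamma]\!](x,a)\big)$. If it is finite, there are $c_1,c_2$ with $y\le\bar c_1$, $\ c_2\le a\le c_1$ and $\bar c_2\le x$. Hence $y\le\bar c_1\le\bar c_2\le x$. ∎

## 5. Proof of Theorem 1

(a) The cost $\|\cdot\|_0$ is finite by Lemma 1 and invariant under $\equiv$ by Lemma 2. By Lemma 3 and (P), no step increases it and every essential step decreases it.

(b) Among all terms to which $f$ reduces, choose $g$ so that
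$$\big(\|g\|_0,\ \|g\|_1,\ \|g\|_2,\ \text{length of }g\big)$$
is lexicographically least.

Along any reduction sequence from $g$, the cost $\|\cdot\|_0$ cannot increase, and by minimality it cannot decrease. So every step is a wiring step. If the sequence does not use (E3), the same reasoning then applies to $\|\cdot\|_1$. By Lemma 3(ii) and (P), no moved term contains $\partial$, so every step is reversible.

Finally, suppose that $g$ itself contains a redex, with composites read up to associativity. This redex is ${!w};u$ for a wiring $w$. Contracting it increases neither $\|\cdot\|_0$ nor $\|\cdot\|_1$, and lowers $\|\cdot\|_2$ by at least $\|w\|_2$. By minimality and (P), $w$ is built from identities alone. But then (E1) lets us delete $!w$, giving a shorter term with the same three costs. This contradicts the choice of $g$. ∎

## 6. Complement: strong normalization

This section is not needed for Theorem 1.

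Hasegawa conjectures [1, §6] that every infinite reduction sequence eventually consists of reversible steps. Call $\partial_{A,B,C}$ *degenerate* if $A$ or $C$ is built from $\mathbf 1$ and $\bot$ using only $\otimes$ and $\wp$. Call a wiring step *trivial* if every $\partial$ in the moved term is degenerate.

**Theorem 2.**

(a) Every reduction sequence has only finitely many nontrivial steps. In Theorem 1(b), $g$ can be chosen so that every reduction sequence from $g$ consists of trivial steps.

(b) There is an object $C$ such that $\varepsilon_C$ reduces to itself in two non-reversible steps. Moreover, every reduct of $\varepsilon_C$ admits, modulo $\equiv$, a non-reversible step.

*Proof.* (a) Define numbers $\nu(A)$ and $\mu(A)$ as follows. The number $\nu$ is 0 on the two units, is 1 on $X$, $A^*$ and $!A$, and is additive over $\otimes$ and $\wp$. The number $\mu$ is 0 on $X$, $\mathbf 1$, $\bot$ and $A^*$, and
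$$\mu({!A})=\mu(A),\qquad\mu(A\otimes B)=\mu(A)+\mu(B),\qquad\mu(A\wp B)=\mu(A)+\mu(B)+\nu(A)\nu(B).$$

From source to target, wirings preserve $\nu$, structural isomorphisms preserve $\mu$, and $\partial_{A,B,C}$ raises $\mu$ by $\nu(A)\nu(C)$. So every wiring $w:A\to B$ has $\mu(A)\le\mu(B)$, strictly if $w$ contains a nondegenerate $\partial$.

For a term $g$, let $\mu(g)$ be the sum of $\mu(A)$ over all occurrences of $\delta_A,\varepsilon_A,d_A,e_A$ in $g$. Every equation has the same such occurrences on both sides. A step moving a wiring $w:A\to B$ changes exactly one of them, from $u_B$ to $u_A$. Hence $(\|g\|_0,\mu(g))$ never increases lexicographically, and it decreases at every nontrivial step. For the second claim, first reduce to a term minimizing this pair, and then apply Theorem 1(b).

(b) For an atom $X$, put
$$C=(X\otimes(\bot\wp\mathbf 1))\otimes\bot,\qquad D=((X\otimes\bot)\wp\mathbf 1)\otimes\bot,\qquad i=\partial_{X,\bot,\mathbf 1}\otimes\mathrm{id}:C\to D.$$
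The last law of (E3) gives
$$i;\partial'\equiv\alpha;(\mathrm{id}\otimes\partial'_{\bot,\mathbf 1,\bot});\partial_{X,\bot,\mathbf 1\otimes\bot}.$$
Both distributions on the right are congruent to structural terms. This follows from the law for $\partial_{A,B,\bot}$, using naturality along $\mathbf 1\otimes\bot\cong\bot$ for the second one. So there is a wiring $r:D\to C$ with $i;r\equiv\mathrm{id}_C$, and
$$\varepsilon_C\ \equiv\ {!i};{!r};\varepsilon_C\ \Rightarrow\ {!i};\varepsilon_D;r\ \Rightarrow\ \varepsilon_C;i;r\ \equiv\ \varepsilon_C.$$

Neither step is reversible, because no structural term connects $C$ and $D$. To see this, evaluate objects in $\mathbb Z$ by $X=0$, $\mathbf 1=1$, $\bot=2$, $x\otimes y=xy$ and $x\wp y=x+y-2$. Structural terms preserve the value, but $C$ has value $0$ and $D$ has value $-2$.

Every reduct of $\varepsilon_C$ has exactly one generator that is not a wiring, namely some $\varepsilon_B$. Indeed, the equations preserve this property, and only wiring instances of (19) can apply. So the reduct is congruent to $v;K(\varepsilon_B);v'$, where $v$ and $v'$ are wirings and $K$ is an object with a hole.

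The source $!C$ contains a single $!$, and each generator of $v$ acts either inside or outside it. By functoriality and naturality, those acting inside can be postponed. Thus $v\equiv v'';K({!w})$ for some wiring $w:C\to B$. Since $w\equiv i;r;w$, both ${!w};\varepsilon_B$ and ${!(r;w)};\varepsilon_B$ are redexes modulo $\equiv$. They cannot both be reversible, since no structural term connects $C$ and $D$. ∎

Thus the conjecture is false as stated, and true with "trivial" in place of "reversible".

The term $\varepsilon_C$ is a normal form in the sense of [1]. So the lemma of [1, §6] that only reversible steps can occur from a normal form also needs a proviso. Theorem 2(b) further shows that if normal forms were required to have no non-reversible redex modulo the whole congruence, then $\varepsilon_C$ would have no normal form. The qualification in Theorem 1(b) is therefore necessary.
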